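\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm,framed,float,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{assumption}{Assumption}

\newcommand{\E}{\operatorname{E}}
\newcommand{\nnz}{\operatorname{nnz}}
\newcommand{\poly}{\operatorname{poly}}
\newcommand{\im}{\operatorname{\mathbf{im}}}
\newcommand{\topk}{\operatorname{top}}
\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cF}{\mathcal{F}}

\title{Dimensionality Reduction for Tukey Regression via Uniform Sampling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Clarkson, Wang and Woodruff that an $n\times d$ Tukey regression problem can be reduced, in input-sparsity time and with relative error $\eps$, to a weighted problem on $d^{p/2}\poly(d\log n)/\eps^2$ of its rows. Here $p$ is the growth exponent of the loss function.

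The proof rests on a test that compares each row with $O(d)$ uniformly random rows. At least half of the rows usually pass, and a row that usually passes never carries much more than an average share of the cost. Removing such rows repeatedly gives $O(\log n)$ groups, and we sample uniformly in each group. No Lewis weights, subspace embeddings or nets are needed. The sample preserves the cost of every $x\in\R^d$, with no assumption on the magnitudes of the input or of the solution.

We also deduce the oblivious sketching theorem of the same authors, by finding such a sample inside the sketch.
\end{abstract}

\section{Introduction}

A regression problem with many more constraints than variables can often be replaced by a small weighted subset of its constraints, or by a few random combinations of them. For least squares and $\ell_p$ regression, the small problem can be found in roughly the time needed to read the input \cite{CW13,CP15}. More generally, given $A\in\R^{n\times d}$, $b\in\R^n$ and a loss function $M$, one wants to minimize $\|Ax-b\|_M$, where $\|y\|_M=\sum_i M(y_i)$. An important case is the Tukey loss
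\begin{equation}\label{eq:tukey}
M(a)=\frac{\tau^2}{6}\left(1-\max\{0,\,1-a^2/\tau^2\}^3\right),
\end{equation}
together with its relatives $\min\{|a|,\tau\}^p$. These losses are bounded, so a single outlier has limited influence. For the same reason they are neither convex nor scale-invariant.

Clarkson, Wang and Woodruff \cite{CWW19} showed that row sampling nevertheless works for them. Their proof has three parts. A structural theorem, proved with $\ell_p$ Lewis weights, locates the coordinates that can exceed $\tau$ in a vector of small cost. A recursive procedure then halves the number of rows $O(\log n)$ times, with a case analysis of heavy and light coordinates in each weight class. Finally, two net constructions pass from finitely many vectors to all relevant ones. This last part needs bounds on $A$, $b$, $\tau$ and the norms of approximate solutions.

The closest later work, and the simplest route to the theorem that we know of, is due to Musco, Musco, Woodruff and Yasuda \cite{MMWY22}. They bound the \emph{sensitivities} $\sup_x M((Ax)_i)/\|Ax\|_M$ directly, which makes the recursion unnecessary. Their algorithm hashes the rows into buckets and computes Lewis weights in the buckets. It therefore depends on the theory of Lewis weights and on fast algorithms for them, and their guarantee for the Tukey loss still uses a net and norm bounds. Tukan, Wu, Zhou, Braverman and Feldman \cite{TWZBF22} construct coresets for losses of polynomial growth from John ellipsoids. Their bounds contain $d^{3p/2}$ in place of $d^{p/2}$. For $p=2$ and under norm bounds, Jambulapati, Lee, Liu and Sidford \cite{JLLS24} reduce the dependence on $d$ to $d^{1+o(1)}$, using multiscale weights and chaining.

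In this paper we prove the theorem of \cite{CWW19} from first principles. Beyond basic linear algebra and probability, we use only the inequalities of Bernstein and Hoeffding and the bound on the number of cells in a hyperplane arrangement.

\paragraph{Notation.}
The row vector $a_i$ is the $i$-th row of $A$. We write $\im(A)$ for the column span, $A^+$ for the pseudoinverse, and $\nnz(A)$ for the number of non-zero entries. The restriction of $y$ to an index set $I$ is $y_I$. For weights $w\ge0$, let $\|y\|_{M,w}=\sum_i w_iM(y_i)$ and $w(I)=\sum_{i\in I}w_i$, and let $\|w\|_0$ be the number of non-zero weights. A point $\tilde x$ is a \emph{$C$-approximate solution} of $\min_x f(x)$ if $f(\tilde x)\le Cf(x)$ for all $x$. Running times count exact arithmetic operations and draws of uniform or Gaussian random variables.

\subsection{Our Assumptions}

The input is an arbitrary real instance with $n>d\ge1$. We assume the following about the loss.

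\begin{assumption}\label{as:M}
For a constant $p\ge1$, the function $M:\R\to[0,\infty)$ satisfies $M(0)=0$ and
\[
M(\lambda a)\le\max\{1,|\lambda|^p\}\,M(a)\qquad\text{for all }\lambda,a\in\R .
\]
\end{assumption}

We call such an $M$ \emph{admissible}. The inequality says that $M$ is symmetric, is nondecreasing in $|a|$, and grows no faster than $|a|^p$. These are the first three of the five conditions in \cite[Assumption~1]{CWW19}, and the fourth implies $M(0)=0$. So every loss allowed there is admissible. The loss \eqref{eq:tukey} is admissible with $p=2$, since it is a nondecreasing concave function of $a^2$. Constants in $O(\cdot)$ may depend on $p$.

\subsection{Our Contributions}

\paragraph{Row Sampling Algorithm.}
Our main contribution is the proof, in Sections~\ref{sec:pre}--\ref{sec:sample}, of the following theorem.

\begin{theorem}\label{thm:main}
Given $A\in\R^{n\times d}$, $b\in\R^n$ and $\eps,\delta\in(0,1)$, there is an algorithm that runs in time
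$O\big((\nnz(A)+n+d^3)\log n\,\log(n/\delta)\big)$
and, with probability at least $1-\delta$, returns weights $w\ge0$ with
\[
\|w\|_0=O\left(d^{\max\{1,p/2\}}\cdot\log^2n\cdot\big(d\log n+\log(1/\delta)\big)/\eps^2\right)
\]
such that for all $x\in\R^d$ and all admissible $M$,
\[
\|Ax-b\|_{M,w}=(1\pm\eps)\|Ax-b\|_M .
\]
Moreover, every $C$-approximate solution of $\min_x\|Ax-b\|_{M,w}$ is a $C(1+\eps)$-approximate solution of $\min_x\|Ax-b\|_M$.
\end{theorem}

The term $n$ in the running time is the cost of reading $b$. For the last assertion one may assume $n\le\nnz(A)$, because zero rows of $A$ add a nonnegative constant to the objective and can be dropped. Theorem~\ref{thm:main} thus contains the main theorem of \cite{CWW19} (Theorem~1.1 there, formally Theorem~6.8), without the magnitude bounds of their Assumption~2. The algorithm never evaluates $M$, so one sample serves for all thresholds $\tau$.

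\paragraph{Oblivious Sketch.}
The same lemmas give the second reduction of \cite{CWW19} (Theorem~1.2 there, formally Theorem~7.10). We prove it in Section~\ref{sec:sketch}, which is not needed for Theorem~\ref{thm:main}.

\begin{theorem}\label{thm:sketch}
Let $1\le p\le2$ and let $\delta\in(0,1)$ be a constant. There are a weight vector $w$ and a distribution on matrices $S$, depending only on $n$, $d$ and $\delta$, such that $S$ has $\poly(d\log n)$ rows, has at most two non-zero entries per column, and satisfies the following. Fix $A$, $b$, an admissible $M$ and a point $x^*$, for instance an optimal one. With probability at least $1-\delta$, every $C$-approximate solution $\tilde x$ of $\min_x\|S(Ax-b)\|_{M,w}$ has
\[
\|A\tilde x-b\|_M\le O(C\log_{d+1}n)\,\|Ax^*-b\|_M .
\]
For the clipped objective $\|S(Ax-b)\|_{Mc,w}$ defined in \eqref{eq:objectives}, the factor is $O(C)$.
\end{theorem}

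In particular, $SA$ and $Sb$ take $O(\nnz(A)+\nnz(b))$ time to compute.

\section{Technical Overview}

\subsection{Finding Light Coordinates}

Let $B$ consist of $O(d)$ uniformly random rows of $A$. If $a_i$ is a combination of the rows of $B$ with coefficients of Euclidean norm $O(1)$, then $M(a_ix)$ is bounded in terms of $\|Bx\|_M$. Suppose this happens with constant probability. The mean of $\|Bx\|_M$ is $O(d/n)\|Ax\|_M$, so taking expectations bounds the sensitivity of row $i$. The event does not involve $x$ or $M$, and no union bound over them is needed. Nor does $B$ have to approximate $A$ in any sense.

By symmetry, at least half of the rows have this property. We set them aside and repeat on the others. The resulting sensitivity bounds sum to $O(d^{\max\{1,p/2\}}\log n)$, which is the existential bound of \cite{MMWY22}.

The symmetry argument (Lemma~\ref{lem:many}) is that of Cohen, Lee, Musco, Musco, Peng and Sidford \cite{CLMMPS15}, who used it for spectral approximation. Estimating the coefficient norm with Gaussian vectors follows \cite{SS11,CLMMPS15}. Rows are also compared with random subsets in \cite{CWW19,MMWY22}. There the aim is to catch the important rows, which requires large subsets. Our aim is to discard the unimportant half, and $O(d)$ rows suffice for that. Discarding a constant fraction in each round is familiar from clustering \cite{MP04,FL11}, and Varadarajan and Xiao \cite{VX12} bound sensitivities by peeling in the opposite order.

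\subsection{The Row Sampling Algorithm}

The cost $\|y\|_M$ is the integral over $t$ of the size of the set $\{i: M(y_i)>t\}$. As $y$ ranges over $\im(A)$, only $n^{O(d)}$ such sets occur. We apply Bernstein's inequality to each of them in each group, and integrate. This is the range space method for sensitivity sampling \cite{LS10,FL11}, applied to monotone functions of linear forms as in \cite{MSSW18}. Our probabilities are constant on each group, so the argument takes only a few lines.

\subsection{The Oblivious Sketch}

The sketch is a small variant of that of Clarkson and Woodruff \cite{CW15}, also used in \cite{CWW19}. It subsamples the rows at geometrically decreasing rates and hashes each subsample into buckets. Each of our groups meets a rate that suits it, so a good row sample is present before the hashing. The other rows add noise to the buckets. This noise is itself a matrix with $d$ columns, so few of its rows are important, and the sampled rows are likely to miss those buckets.

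\section{Preliminaries}\label{sec:pre}

A loss that is admissible for $p$ is admissible for every larger exponent. From now on we therefore assume $p\ge2$. The lemmas concern vectors $y\in\im(A)$ for an arbitrary $A\in\R^{n\times d}$. We apply them to $[A~b]$ at the end.

\subsection{Tail Inequalities}

Let $X$ be a sum of $T$ independent $\{0,1\}$-valued random variables, with $\E X=\mu$. For $t>0$, the probability that $|X-\mu|>t$ is at most $2\exp(-2t^2/T)$ by Hoeffding's inequality, and at most $2\exp(-t^2/(2\mu+2t/3))$ by Bernstein's inequality \cite[Chapter~2]{BLM13}. Let $0<\eta\le1$, $\Lambda>0$ and $t=\eta\mu+3\Lambda/\eta$. Then $2\mu+2t/3\le3t/\eta$, so
\begin{equation}\label{eq:tail}
\Pr\big[\,|X-\mu|>\eta\mu+3\Lambda/\eta\,\big]\le2e^{-\Lambda}.
\end{equation}

\subsection{Facts Regarding Admissible Losses}

\begin{lemma}\label{lem:l2}
For admissible $M$ and $v\in\R^r$, we have $M(\|v\|_2)\le r^{p/2-1}\|v\|_M$.
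\end{lemma}
\begin{proof}
We may assume $\rho=\|v\|_2>0$. Assumption~\ref{as:M} gives $M(v_j)\ge(v_j^2/\rho^2)^{p/2}M(\rho)$. The $r$ numbers $v_j^2/\rho^2$ sum to $1$, so by convexity their $(p/2)$-th powers sum to at least $r^{1-p/2}$.
\end{proof}

\begin{lemma}\label{lem:sets}
There is a family $\cF$ of at most $(2n+1)^d$ subsets of $[n]$ that contains $\{i:M(y_i)>t\}$ for all $y\in\im(A)$, all admissible $M$ and all $t\ge0$.
\end{lemma}
\begin{proof}
The at most $2n$ hyperplanes $a_ix=\pm1$ cut $\R^d$ into at most $\sum_{j\le d}\binom{2n}{j}\le(2n+1)^d$ open cells \cite[Section~6.1]{Mat02}. The set $\{i:|a_ix|>1\}$ is constant on each cell. Let $\cF$ consist of these sets.

Now let $y=Ax$. Since $M(a)$ is nondecreasing in $|a|$ and $M(0)=0$, we have $\{i:M(y_i)>t\}=\{i:|y_i|>\theta\}$ for some $\theta>0$ that differs from every $|y_i|$. This is the set given by the cell containing $x/\theta$.
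\end{proof}

\section{Finding Light Coordinates}\label{sec:light}

Throughout the rest of the paper,
\[
r=16d,\qquad K=4^{p+1}r^{p/2}=O(d^{p/2}),\qquad L=\lfloor\log_2n\rfloor+1 .
\]

\subsection{A Random Test}

Fix a nonempty set $R\subseteq[n]$. For $i\in R$, let $q_i$ be the probability that $i$ passes the test in Figure~\ref{alg:test}.

\begin{figure}[H]
\begin{framed}
\begin{enumerate}
\item Draw $r$ indices from $R$, independently and uniformly. Let $B\in\R^{r\times d}$ consist of the corresponding rows of $A$.
\item Draw independent standard Gaussian vectors $g\in\R^r$ and $z\in\ker B$.
\item An index $i\in R$ \emph{passes} if $a_iz=0$ and $|a_iB^+g|\le1$.
\end{enumerate}
\end{framed}
\caption{One test on the set $R$.}
\label{alg:test}
\end{figure}

The vectors $z$ and $B^+g$ take $O(d^3)$ time to compute. Testing all of $R$ thus takes $O(\nnz(A)+n+d^3)$ time.

Let $\kappa_i=\min\{\|c\|_2: a_i=cB\}$, with $\kappa_i=\infty$ if $a_i$ is outside the row space of $B$. Condition on $B$. If $\kappa_i=\infty$, then $a_iz\ne0$ almost surely. Otherwise $a_iz=0$, and $a_iB^+g$ is a centered Gaussian with standard deviation $\|a_iB^+\|_2=\kappa_i$. Chebyshev's inequality and the bound $1/(\kappa_i\sqrt{2\pi})$ on the density give
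\begin{equation}\label{eq:test}
\Pr[i\text{ fails}\mid B]\le\kappa_i^2,\qquad \Pr[i\text{ passes}\mid B]\le1/\kappa_i .
\end{equation}

\begin{lemma}\label{lem:many}
At least half of the indices $i\in R$ have $q_i\ge3/4$.
\end{lemma}
\begin{proof}
Draw $i$ uniformly from $R$, independently of the test, and add $a_i$ to $B$ as row $0$. Call the result $\hat B$. Let $P$ be the orthogonal projection onto $\im(\hat B)$, and let $u=P_{00}$. The $r+1$ rows of $\hat B$ are i.i.d.\ and $P$ has trace at most $d$, so $\E u\le d/(r+1)\le1/16$.

The identities $P\hat B=\hat B$ and $PP^\top=P$ give
\[
(1-u)\,a_i=(P_{01},\dots,P_{0r})\,B,\qquad \sum_{j=1}^rP_{0j}^2=u(1-u).
\]
If $u\le1/2$, it follows that $\kappa_i^2\le u/(1-u)\le2u$. By \eqref{eq:test}, the probability of failure given $i$ and $B$ is then at most $2u$. This bound is trivial for $u>1/2$. Hence the average of $1-q_i$ over $R$ is at most $1/8$, and Markov's inequality finishes the proof.
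\end{proof}

\begin{lemma}\label{lem:light}
If $q_i\ge1/2$, then $M(y_i)\le K\|y\|_M/|R|$ for all $y\in\im(A)$ and all admissible $M$.
\end{lemma}
\begin{proof}
By \eqref{eq:test}, $q_i\le\Pr[\kappa_i\le4]+1/4$, so $\Pr[\kappa_i\le4]\ge1/4$. Let $y=Ax$. When $\kappa_i\le4$, the Cauchy--Schwarz inequality gives $|y_i|\le4\|Bx\|_2$, and so $M(y_i)\le4^pr^{p/2-1}\|Bx\|_M$ by Lemma~\ref{lem:l2}. Taking expectations over $B$,
\[
\frac14M(y_i)\le4^pr^{p/2-1}\,\E\|Bx\|_M=4^pr^{p/2}\,\frac{\|y_R\|_M}{|R|}\le\frac K4\cdot\frac{\|y\|_M}{|R|}. \qedhere
\]
\end{proof}

\subsection{Partitioning the Rows}

\begin{figure}[H]
\begin{framed}
\begin{enumerate}
\item Let $R_1=[n]$ and $T=\lceil32\ln(2nL/\delta)\rceil$.
\item For $\ell=1,\dots,L$, as long as $R_\ell$ is nonempty:
\begin{enumerate}
\item Run $T$ independent tests on $R_\ell$.
\item Let $G_\ell$ be the set of indices that pass at least $5T/8$ times, and let $R_{\ell+1}=R_\ell\setminus G_\ell$.
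\end{enumerate}
\end{enumerate}
\end{framed}
\caption{Algorithm for partitioning the rows.}
\label{alg:partition}
\end{figure}

\begin{theorem}\label{thm:partition}
The algorithm in Figure~\ref{alg:partition} takes $O((\nnz(A)+n+d^3)LT)$ time. With probability at least $1-\delta$, the groups $G_\ell$ partition $[n]$, and for all $y\in\im(A)$ and all admissible $M$,
\begin{equation}\label{eq:light}
M(y_i)\le K\|y\|_M/|R_\ell|\qquad\text{whenever } i\in G_\ell .
\end{equation}
\end{theorem}
\begin{proof}
There are at most $LT$ tests, which gives the running time. Given $R_\ell$, Hoeffding's inequality shows that the fraction of tests passed by $i\in R_\ell$ is within $1/8$ of $q_i$, except with probability $2e^{-T/32}\le\delta/(nL)$. With probability at least $1-\delta$ this holds for all indices in all rounds. Then $G_\ell$ contains every index with $q_i\ge3/4$. By Lemma~\ref{lem:many}, $|R_{\ell+1}|\le|R_\ell|/2$, so no index survives $L$ rounds. Also, every $i\in G_\ell$ has $q_i\ge1/2$, and Lemma~\ref{lem:light} gives \eqref{eq:light}.
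\end{proof}

\section{The Row Sampling Algorithm}\label{sec:sample}

It remains to sample about $s$ rows from each group, where
\begin{equation}\label{eq:s}
\Lambda=\ln\big(2L(2n+1)^d/\delta\big),\qquad s=12KL\Lambda/\eps^2 .
\end{equation}

\begin{lemma}\label{lem:sample}
Fix a partition as in Theorem~\ref{thm:partition} and probabilities $\pi_\ell\ge\min\{1,s/|R_\ell|\}$. Independently for each $\ell$ and $i\in G_\ell$, let $w_i=1/\pi_\ell$ with probability $\pi_\ell$, and $w_i=0$ otherwise. With probability at least $1-\delta$, we have $\|y\|_{M,w}=(1\pm\eps)\|y\|_M$ for all $y\in\im(A)$ and all admissible $M$.
\end{lemma}
\begin{proof}
We claim that, with probability at least $1-\delta$, for all $\ell$ and all $F$ in the family $\cF$ of Lemma~\ref{lem:sets},
\begin{equation}\label{eq:count}
\Big|\,w(F\cap G_\ell)-|F\cap G_\ell|\,\Big|\le\frac\eps2|F\cap G_\ell|+\frac{\eps|R_\ell|}{2KL}.
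\end{equation}
If $\pi_\ell=1$, the left side is zero. Otherwise $\pi_\ell\ge s/|R_\ell|$. Apply \eqref{eq:tail} with $\eta=\eps/2$ to the number of sampled indices in $F\cap G_\ell$, and divide by $\pi_\ell$. The additive term becomes $6\Lambda/(\eps\pi_\ell)\le\eps|R_\ell|/(2KL)$. The total failure probability is at most $2e^{-\Lambda}L|\cF|\le\delta$, which proves the claim.

Now take any $y$ and $M$, and put $F=\{i:M(y_i)>t\}$ in \eqref{eq:count}. Integrate over $0\le t\le K\|y\|_M/|R_\ell|$. By \eqref{eq:light}, each $i\in G_\ell$ belongs to $F$ on a part of this interval of length exactly $M(y_i)$. Therefore
\[
\Big|\sum_{i\in G_\ell}w_iM(y_i)-\|y_{G_\ell}\|_M\Big|\le\frac\eps2\|y_{G_\ell}\|_M+\frac{\eps}{2L}\|y\|_M .
\]
Summing over the at most $L$ groups proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Every vector $Ax-b$ lies in the column span of $[A~b]$. Partition the rows of this matrix by Theorem~\ref{thm:partition}, with $d+1$ in place of $d$. Then sample as in Lemma~\ref{lem:sample}, with $\pi_\ell=\min\{1,s/|R_\ell|\}$. The partition dominates the running time.

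Since $G_\ell\subseteq R_\ell$, we have $\E\|w\|_0\le Ls$. By \eqref{eq:tail} with $\eta=1$, except with probability $\delta$,
\[
\|w\|_0\le2Ls+3\Lambda=O(KL^2\Lambda/\eps^2),
\]
which is the stated size. Lemma~\ref{lem:sample} gives $\|Ax-b\|_{M,w}=(1\pm\eps)\|Ax-b\|_M$ for all $x$ and $M$. So if $\tilde x$ is a $C$-approximate solution of the weighted problem, then for every $x$,
\[
(1-\eps)\|A\tilde x-b\|_M\le\|A\tilde x-b\|_{M,w}\le C\|Ax-b\|_{M,w}\le C(1+\eps)\|Ax-b\|_M .
\]
The total failure probability is at most $3\delta$. Running the algorithm with $\eps/3$ and $\delta/3$ gives the theorem.
\end{proof}

\section{The Oblivious Sketch}\label{sec:sketch}

In this section $p=2$, which covers all $p\le2$. Thus $K=O(d)$ and $M(a+a')\le4M(a)+4M(a')$. Let $\delta$ be a constant, let $s$ be given by \eqref{eq:s} with $\eps=1/2$, and set
\[
\beta=(d+1)L,\qquad m=\lceil L\beta s/\delta\rceil,\qquad k=\lceil3KLm^2/\delta\rceil,\qquad N=kL^2 .
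\]
Then $N=\beta^{O(1)}=\poly(d\log n)$.

\paragraph{The sketch.}
The \emph{levels} are $h=0,\dots,h_{\max}$, where $h_{\max}=\lfloor\log_\beta n\rfloor$. There are at most $L$ of them. Let $U_0=[n]$. Independently, each index also joins at most one of $U_1,\dots,U_{h_{\max}}$, choosing $U_h$ with probability $\beta^{-h}$. For $i\in U_h$, column $i$ of $S_h\in\R^{N\times n}$ has a random sign in a uniformly random row, called the \emph{bucket} of $i$. All these choices are independent, and all other entries are zero. The matrix $S$ stacks the $S_h$, and $w$ gives weight $\beta^h$ to the rows of $S_h$.

For $v\in\R^N$, let $\topk(v)$ be the sum of the $k$ largest of the numbers $M(v_j)$. Then $(k/N)\|v\|_M\le\topk(v)\le\|v\|_M$. The sketched objective and its clipped version are
\begin{equation}\label{eq:objectives}
\|Sy\|_{M,w}=\sum_h\beta^h\|S_hy\|_M,\qquad \|Sy\|_{Mc,w}=\sum_h\beta^h\topk(S_hy).
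\end{equation}

\subsection{Contraction Bounds}

We start with a consequence of Theorem~\ref{thm:partition}. For truncated losses it is the structural theorem of \cite{CWW19}, without the logarithmic factors.

\begin{corollary}\label{cor:heavy}
For every matrix $Z$ with $d$ columns and every $\alpha>0$, there is a set $H$ of at most $K\alpha$ row indices such that $M(z_j)\le\|z\|_M/\alpha$ for all $j\notin H$, all $z\in\im(Z)$ and all admissible $M$.
\end{corollary}
\begin{proof}
Take a partition of the rows of $Z$ as in Theorem~\ref{thm:partition}. Let $H$ be the first of the sets $R_1\supseteq R_2\supseteq\dots\supseteq\emptyset$ that has at most $K\alpha$ elements, and apply \eqref{eq:light}.
\end{proof}

\begin{lemma}\label{lem:hash}
Fix $U_h$ and a set $I\subseteq U_h$ with $|I|\le m$. With probability at least $1-\delta/L$, we have $\|y_I\|_M\le8\topk(S_hy)$ for all $y\in\im(A)$.
\end{lemma}
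\begin{proof}
Let $A'$ be $A$ with the rows in $I$ set to zero. Condition on the columns of $S_h$ outside $I$, which determine $Z=S_hA'$. Let $H\subseteq[N]$ be given by Corollary~\ref{cor:heavy} with $\alpha=2mN/k$. The indices in $I$ fall into distinct buckets outside $H$, except with probability at most
\[
m(|H|+m)/N\le3Km^2/k\le\delta/L .
\]
Suppose they do, and let $J$ be the set of these buckets.

Let $y=Ax$ and $z=Zx$. Then $\|z_J\|_M\le\frac{k}{2N}\|z\|_M$. In particular, at least half of $\|z\|_M$ comes from outside $J$, where $z$ agrees with $S_hy$. So $\|z\|_M\le2\|S_hy\|_M$, and
\[
\|z_J\|_M\le(k/N)\|S_hy\|_M\le\topk(S_hy).
\]
If $i\in I$ has bucket $j$, then $\pm y_i=(S_hy)_j-z_j$. Since $|J|\le k$, we conclude that
\[
\|y_I\|_M\le4\|(S_hy)_J\|_M+4\|z_J\|_M\le8\topk(S_hy). \qedhere
\]
\end{proof}

\begin{lemma}\label{lem:contract}
With probability at least $1-3\delta$, we have $\|y\|_M\le16\|Sy\|_{Mc,w}\le16\|Sy\|_{M,w}$ for all $y\in\im(A)$.
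\end{lemma}
\begin{proof}
For the analysis only, fix a partition of the rows of $A$ as in Theorem~\ref{thm:partition}. Let $h(\ell)$ be the largest integer $h\ge0$ with $\beta^{-h}\ge\min\{1,s/|R_\ell|\}$. Then $h(\ell)\le h_{\max}$ and $\beta^{-h(\ell)}\le\beta s/|R_\ell|$. Let $I_h$ be the union of the sets $G_\ell\cap U_h$ with $h(\ell)=h$.

Together the sets $I_h$ form a sample as in Lemma~\ref{lem:sample}, with $\pi_\ell=\beta^{-h(\ell)}$. Its expected size is at most $L\beta s$. By that lemma and Markov's inequality, with probability at least $1-2\delta$ every $I_h$ has at most $m$ elements and
\[
\|y\|_M\le2\sum_h\beta^h\|y_{I_h}\|_M\qquad\text{for all }y\in\im(A).
\]
Condition on the sets $U_h$, and apply Lemma~\ref{lem:hash} to each $I_h$.
\end{proof}

\subsection{Dilation Bounds}

The next lemma is a version of the dilation bounds of \cite{CW15}. We include a proof for our sketch.

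\begin{lemma}\label{lem:dilate}
For fixed $y\in\R^n$, with probability at least $1-3\delta$,
\[
\|Sy\|_{M,w}=O(h_{\max}+1)\,\|y\|_M\qquad\text{and}\qquad\|Sy\|_{Mc,w}=O(1)\,\|y\|_M .
\]
\end{lemma}
\begin{proof}
Let $\sigma$ be a vector of random signs. For $v\ne0$, the variable $\xi=\langle\sigma,v\rangle/\|v\|_2$ has $\E\xi^2=1$ and $\E\xi^4\le3$. By Lemma~\ref{lem:l2}, $M(\langle\sigma,v\rangle)\le\max\{1,\xi^2\}\|v\|_M$. Hence
\begin{equation}\label{eq:moments}
\E\big[M(\langle\sigma,v\rangle)\big]\le2\|v\|_M,\qquad\E\big[M(\langle\sigma,v\rangle)^2\big]\le4\|v\|_M^2 .
\end{equation}
Applying the first bound in each bucket gives
\begin{equation}\label{eq:level}
\beta^h\,\E\|S_hv\|_M\le2\|v\|_M\qquad\text{for all }v\in\R^n .
\end{equation}
By Markov's inequality, the first claim fails with probability at most $\delta$.

For the second claim, the case $\|y\|_M=0$ follows from the first, so scale $M$ to make $\|y\|_M=1$. At level $h$, call $i$ \emph{large} if $\beta^hM(y_i)>N$, \emph{small} if $\beta^hM(y_i)<1/N$, and \emph{medium} otherwise. At most $\beta^h/N$ indices are large. So, except with probability $L/N\le\delta$, no $U_h$ contains an index that is large at level $h$. In that case
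\begin{equation}\label{eq:split}
\|Sy\|_{Mc,w}\le4\sum_h\beta^h\|S_hy^{\mathrm{med},h}\|_M+4\sum_h\beta^h\topk(S_hy^{\mathrm{sm},h}),
\end{equation}
where $y^{\mathrm{med},h}$ and $y^{\mathrm{sm},h}$ keep only the medium and the small coordinates, respectively.

We bound the unconditional expectations of the two sums. Each index is medium at no more than $1+2\log_\beta N=O(1)$ levels. By \eqref{eq:level}, the first sum has expectation $O(1)$.

For the second sum, let $\mu=\beta^{-h}/N$, and let $X$ be the total of $M(y_i)$ over the small indices in a given bucket of level $h$. It is a sum of independent terms in $[0,\mu]$ with $\E X\le\mu$, so $\E X^2\le2\mu^2$. By the Cauchy--Schwarz inequality and \eqref{eq:moments},
\[
\beta^h\,\E\topk(S_hy^{\mathrm{sm},h})\le\beta^h\sqrt{k\cdot N\cdot8\mu^2}=\sqrt8/L .
\]
So the second sum also has expectation $O(1)$. By Markov's inequality, the right side of \eqref{eq:split} is $O(1)$ except with probability $\delta$.
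\end{proof}

\subsection{Regression Theorem}

\begin{proof}[Proof of Theorem~\ref{thm:sketch}]
Build the sketch with $d+1$ in place of $d$ and $\delta/6$ in place of $\delta$. Apply Lemma~\ref{lem:contract} to $[A~b]$ and Lemma~\ref{lem:dilate} to $Ax^*-b$. Then
\[
\|A\tilde x-b\|_M\le16\|S(A\tilde x-b)\|_{M,w}\le16C\|S(Ax^*-b)\|_{M,w}\le O\big(C(h_{\max}+1)\big)\|Ax^*-b\|_M ,
\]
and $h_{\max}+1=O(\log_{d+1}n)$. The same inequalities for the clipped objective give the factor $O(C)$.
\end{proof}

\section{Conclusions}

Both reductions of \cite{CWW19} follow from one partition of the rows, which can be found using only uniform samples of size $O(d)$. For $p\le2$ and constant failure probability, our sample has $O(d^2\log^3n/\eps^2)$ rows. One factor of $d$ comes from the union bound over $\cF$, and the chaining argument of \cite{JLLS24} almost removes it for a fixed Tukey loss under norm bounds. It would be interesting to remove it by an elementary argument that still covers all $x$ and all admissible losses at once.

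\end{document}
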